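\documentclass[11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\HL}{H^{\rm Lan}}
\newcommand{\tR}{\widetilde R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
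\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Double-wells in a strong magnetic field: generic absence of tunneling
at every field strength and separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that infinitely many exact degeneracies of the ground state are the
generic behavior of inversion-symmetric magnetic double wells. For a residual
set of smooth nonpositive single wells supported in a given convex body, the
eigenvalue splitting and the hopping coefficient vanish at infinitely many
couplings $\lambda\to\infty$. Each such well has this property simultaneously
for every field strength and every displacement that makes the two supports
disjoint. We also find the exact upper exponential rate of both quantities, and
show that it is attained with both signs. Infinitely many degeneracies were
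previously known in this setting for a specially designed well, at large
displacements along its symmetry axis. The proof uses small random scatterers to
saturate the non-magnetic Agmon bound, and small Aharonov--Bohm interferometers
to force sign changes.
\end{abstract}
\tableofcontents

\section{Introduction and main theorem}

An electron in the plane moves in a constant magnetic field and is attracted by
two wells, each the image of the other under inversion. Write $P=-i\nabla$,
$x^\perp=(-x_2,x_1)$ and $x\wedge y=x^\perp\cdot y$. Given
$v\in C_c^\infty(\R^2;[-1,0])$, a field strength $b>0$ and a displacement
$d\in\R^2$, the one-well and two-well operators are
\begin{align*}
 H_v^{\rm atom}(\lambda)&=\Bigl(P-\frac{b\lambda}2x^\perp\Bigr)^2+\lambda^2v(x),\\
 H_v(\lambda)&=\Bigl(P-\frac{b\lambda}2x^\perp\Bigr)^2+\lambda^2v(x+d)+\lambda^2v(-x+d).
\end{align*}
We are interested in the two lowest eigenvalues of $H_v(\lambda)$ for large
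$\lambda$.

Without a magnetic field these eigenvalues never meet, and the Agmon distance
gives the exponential size of their difference \cite{HS84,Simon84}. With a
field, Helffer and Sj\"ostrand \cite{HS87} showed that two symmetric geodesics
can interfere destructively; their analysis assumes a weak field and
analyticity. For compactly supported radial wells that are far enough apart, the
splitting is still positive for large $\lambda$ \cite{FSW22,HK24,Mor24}.
Fefferman, Shapiro and Weinstein \cite{FSW-PNAS,FSW-absence} made it vanish at a
prescribed large $\lambda$ by surrounding a radial well with tiny
$\lambda$-dependent bumps, which they called \emph{sophons}.

The closest earlier result is due to Buck, Fefferman, G\'omez-Serrano, Hayat,
Shapiro and Weinstein \cite[Theorem~1.1]{BFGHSW}. They attach two mirror-image
cusps to a radial core and obtain one potential for which the splitting vanishes
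at infinitely many $\lambda$, whenever $d=(L,0)$ lies on the mirror axis and
$L$ is large. Their argument depends on the exact tail of the radial ground
state, on the mirror symmetry, and on a special profile in the cusps. It leaves
open whether the phenomenon is confined to such designs. We show that it is the
rule, and that neither the direction nor the size of $d$ matters as long as the
wells are disjoint.

Let $E_{\rm even}(\lambda)$ and $E_{\rm odd}(\lambda)$ be the lowest energies of
$H_v(\lambda)$ in the two parity sectors. As in \cite{BFGHSW}, the signed
splitting and the hopping coefficient are
\[
 S_v(\lambda)=E_{\rm odd}(\lambda)-E_{\rm even}(\lambda),\qquad
 \rho_v(\lambda)=\lambda^2\ip{\phi^L}{v(\cdot+d)\phi^R}.
\]
Here $\phi^L$ is the magnetic translate by $-d$ of the normalized one-well
ground state, assumed simple, and $\phi^R(x)=\phi^L(-x)$.

Fix a compact convex set $\Omega\subset\R^2$ with nonempty interior, and let
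\[
 \cV=\{v\in C^\infty(\R^2;[-1,0]):\supp v\subset\Omega\}.
\]
This is a complete metric space in the $C^\infty$ topology. The sets $\Omega-d$
and $d-\Omega$ are disjoint exactly when $d\notin\Omega$. Let $\cV_0$ be the
open dense set of those $v\in\cV$ whose minimum $v_*$ lies in $(-1,0)$, is
attained at a single point $o$, and is nondegenerate.

To state the tunneling rate, let $a_v$ be the distance of the non-magnetic
Agmon metric $(v-v_*)\,dx^2$, and put
$\mathcal J_b(r)=\int_0^r(|v_*|+b^2t^2/4)^{1/2}dt$. With $y_0=x_{m+1}=o$, define
\begin{equation}\label{eq:action}
 \cA_v(b,d)=\min_{m\ {\rm odd}}\ \min_{x_1,y_1,\dots,x_m,y_m\in\Omega}
 \Bigl[\sum_{i=0}^ma_v(y_i,x_{i+1})+\sum_{i=1}^m\mathcal J_b(|2d-x_i-y_i|)\Bigr].
\end{equation}
The integer $m$ counts crossings of the gap between the wells. Let
$\cA_v^{(1)}(b,d)$ be the same minimum with $m=1$.

\begin{theorem}[Generic absence of tunneling]\label{thm:main}
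There is a dense $G_\delta$ subset $\mathcal G$ of $\cV$, contained in $\cV_0$,
such that the following hold for every $v\in\mathcal G$, every $b>0$ and every
$d\in\R^2\setminus\Omega$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The two lowest eigenvalues of $H_v(\lambda)$ coincide along an increasing
sequence $\lambda_j\to\infty$ with $\sum_j\lambda_j^{-1}=\infty$. For large $j$
the ground eigenspace is spanned by one even and one odd function.
\item The hopping coefficient vanishes along an increasing sequence
$\lambda_j'\to\infty$ with $\sum_j(\lambda_j')^{-1}=\infty$.
\item The ground state passes infinitely often between even and odd parity.
\item For each choice of sign,
\[
 \limsup_{\lambda\to\infty}\frac{\log(\pm S_v(\lambda))_+}{\lambda}=-\cA_v(b,d),
 \qquad
 \limsup_{\lambda\to\infty}\frac{\log(\pm\rho_v(\lambda))_+}{\lambda}=-\cA^{(1)}_v(b,d).
\]
\end{enumerate}
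\end{theorem}

The set $\mathcal G$ is chosen before $b$ and $d$, and there are no exceptional
values of these parameters. A generic $v\in\cV$ has support equal to $\Omega$,
so $d\notin\Omega$ is the whole range of disjoint wells. By the radial results
quoted above, ``generic'' cannot be replaced by ``all''.

Parts (i) and (iv) may be compared with \cite{FSW-lower}, which treats
translated wells with $b$ small and $|d|$ large. There the zeros satisfy
$\sum\lambda_j^{-1-\eps}<\infty$, and the splitting exceeds
$\exp(-\lambda^{1+\eps})$ off a set of density zero. For lower bounds at fixed
$\lambda$ as $|d|\to\infty$, see \cite{FKSW}.

The theorem follows by Baire's argument from a statement about a finite range
of couplings.

\begin{proposition}[Oscillation after a small perturbation]\label{prop:main}
Let $v\in\cV_0$ be supported in the interior of $\Omega$. Let
$\Pi\subset(0,\infty)\times(\R^2\setminus\Omega)$ be compact, let $p\ge2$ be an
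integer, and let $\eps>0$. There is $W$ with $v+W\in\cV_0$ and
$\|W\|_{C^p}<\eps$ that has the following property. For each $(b,d)\in\Pi$, and
for $(f,\cA)$ equal to either $(S_{v+W},\cA_v)$ or $(\rho_{v+W},\cA_v^{(1)})$,
there are $\eps^{-1}<\lambda_0<\dots<\lambda_r$ with
\begin{equation}\label{eq:oscillation}
 (-1)^jf(\lambda_j)>e^{-(\cA+\eps)\lambda_j}\quad(0\le j\le r),
 \qquad\sum_{j=1}^r\lambda_j^{-1}>1.
\end{equation}
\end{proposition}

\medskip\noindent\textbf{Idea of the construction.}
For a general smooth well we know neither the size nor the phase of the
ground-state tail. We take control of its size and make its phase irrelevant.

A magnetic field speeds up the decay of a tail, but weak scatterers can undo
this effect. This is the sub-barrier scattering of Shklovskii and Efros
\cite{SE83}; a rigorous relative is Erd\H{o}s's result that Gaussian decay can
fail without analyticity \cite{Erdos96}. We place random sophons along finitely
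many Agmon geodesics and prove that the tail then attains the non-magnetic Agmon
bound, for all $b$ at once. The proof is an induction on a negative moment, in
the spirit of the fractional moment method \cite{AM93}. A tail that attains its
upper bound cannot vary quickly with $\lambda$.

At the end of each geodesic we place a chain of two-arm interferometers, which
use the flux cancellation seen in \cite{HS87}. Near a zero of its transmission,
a chain turns the phase through several full circles while the unknown tail
stays constant. This changes the sign of $S_v$, unless the dominant route between
the wells is its own inversion image. In that case we balance the source at the
central crossing against a nearby twin. Their cross term then dominates by
convexity of $\mathcal J_b$, as the cross-channels do in \cite{BFGHSW}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:onewell} contains one-well estimates and an exact parity
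reduction. Section~\ref{sec:geometry} selects the geodesics and fixes the
parameters. Section~\ref{sec:saturation} saturates the Agmon bound, and
Section~\ref{sec:chains} evaluates the interferometers.
Section~\ref{sec:signs} produces the sign changes and completes the proofs. Two
local elliptic estimates are proved in the appendix.

\begin{remark}
For its special potential, \cite{BFGHSW} also gives a cosine asymptotic and
asymptotically equal spacing of the crossings. We make no such claim for generic
wells. We also do not decide whether the conclusions hold on an open set of
potentials, and we do not treat touching or overlapping supports.
\end{remark}

\section{One-well estimates and the parity reduction}\label{sec:onewell}

In this section we bound the one-well ground state and resolvent, and express
the splitting through them by a convergent series.

\subsection{Magnetic scaling and the Landau kernel}
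Fix $v\in\cV_0$, a compact parameter set $\Pi$, and $M>1$. We may assume that
$b$ ranges over an interval. Put
\[
 B=b\lambda,\quad h=B^{-1},\quad g=b^{-2},\quad
 \HL=(hP-\tfrac12x^\perp)^2,\quad q=g(v+W),\quad H=\HL+q,
\]
so that $H^{\rm atom}_{v+W}(\lambda)=B^2H$. We let $\Lambda\le B\le M\Lambda$
with $\Lambda$ large. The perturbation $W$ is smooth, supported in $\Omega$, and
satisfies $\|W\|_\infty\le\Lambda^{-3}$ and $\|W\|_{C^2}\le1$. All estimates are
uniform in $W$, $B$, $(b,d)\in\Pi$, and in points of a fixed large ball. We write
\[
 X\preceq Y\quad\text{if}\quad|X|\le e^{C\Lambda^{2/3}}Y
 \quad\text{with $C$ independent of $\Lambda$}.
\]
We denote such an $X$ by $O_*(Y)$, and write $X\approx Y$ if
$X\preceq Y\preceq X$. The disc with center $x$ and radius $r$ is $D(x,r)$.

The scaled actions are
\[
 a=a_v/b,\qquad k=\sqrt{g|v_*|},\qquad
 J(r)=\int_0^r\sqrt{k^2+t^2/4}\,dt=\mathcal J_b(r)/b .
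\]
Because $v\le0$,
\begin{equation}\label{eq:aJ}
 a(x,y)\le k|x-y|,\qquad
 \widehat J(r):=J(r)-kr=\frac{r^3}{24k}+O(r^5),
\end{equation}
and $\widehat J$ is positive, increasing and convex for $r>0$.

For $E<0$ the kernel of $G_E=(\HL-E)^{-1}$ is
\begin{equation}\label{eq:G}
 G_E(x,y)=e^{-iBx\wedge y/2}K_E(|x-y|),\quad
 K_E(r)=\frac1{4\pi h^2}\int_0^\infty e^{B(Et-\frac14r^2\coth t)}\frac{dt}{\sinh t}.
\end{equation}
For $E=-k^2+O(h)$ and $r$ in a compact subset of $(0,\infty)$, Laplace's method
gives (see \cite[Section~2.3]{BFGHSW})
\begin{equation}\label{eq:K}
 K_E(r)\asymp h^{-3/2}e^{-BJ(r)},\qquad h\,\partial_r\log K_E(r)=-J'(r)+O(h).
\end{equation}
The derivatives of $\log K_E(r)$ in $E$ and $B$ are $O(\Lambda)$.

\subsection{Agmon bounds and signals}
We use the harmonic approximation at a nondegenerate minimum
\cite{HS87,Mat94} in the following form. The ground energy $E_h=-k^2+O(h)$ of
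$H$ is simple and lies at least $2c_0h$ below the rest of the spectrum. On the
scale $h^{1/2}$ around $o$, the normalized ground state $\phi$ approaches the
Gaussian ground state of the magnetic oscillator; by elliptic regularity
$|\phi(o)|\asymp h^{-1/2}$. We take $\phi(o)>0$.

Let $\mathcal P$ be the projection onto $\phi$. Let
$\Theta(x)=\Lambda^{-1/2}\Theta_0(\Lambda^{1/4}(x-o))$, where
$0\le\Theta_0\in C_c^\infty$ equals one on the unit disc. Define the reduced and
the filled resolvents
\[
 R_E=(H-E)^{-1}(1-\mathcal P),\qquad \tR_E=(H+\Theta-E)^{-1}.
\]
We drop the subscript from $G_E,R_E,\tR_E$ when $E=E_h$. Put
$\mathsf g(x,y)=(1+|\log|x-y||)e^{-Ba(x,y)}$.

\begin{lemma}[Agmon bounds]\label{lem:agmon}
For $|E-E_h|\le c_0h$, the kernels of $R_E$, of $\tR_E$, and of products of two
such operators are $\preceq\mathsf g(x,y)$. Moreover,
\begin{gather}
 \phi(x)\preceq e^{-Ba(o,x)},\qquad
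 (R_E-\tR_E)(x,y)\preceq e^{-B(a(o,x)+a(o,y))},\label{eq:RR}\\
 |(\tR-G)(x,y)|\le Ch^{-1/2}\sup_{x'}|G(x,x')(q+\Theta)(x')|.\label{eq:RG}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=q+\Theta-E$. Nondegeneracy of the minimum gives $U\ge ch^{1/2}$, and
$U\ge(1-Ch^{1/2})g(v-v_*)+h$ for a large $C$. Let $\varphi$ be bounded and
$1$-Lipschitz for $a$. The Agmon identity with weight
$(1-Ch^{1/2})^{1/2}\varphi$ yields
$\|e^{B\varphi}\tR_Ee^{-B\varphi}\|\preceq1$. We have $\phi=\tR\Theta\phi$ and
\[
 R_E-\tR_E=-\tR_E\mathcal P+\tR_E\Theta(1-\mathcal P)\tR_E
 +\tR_E\Theta R_E\Theta\tR_E .
\]
Here $\|R_E\|\le C/h$, and $a(o,\cdot)\le Ch^{1/2}$ on $\supp\Theta$. Taking
truncated distance functions for $\varphi$ gives all the exponential bounds in
weighted $L^2$ form. Interior estimates on discs of radius $h$ make them
pointwise. Near the diagonal we use the diamagnetic bound
$|\tR_E(x,y)|\le(-h^2\Delta+ch^{1/2})^{-1}(x,y)$. That bound also gives
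$\int|\tR(x',y)|dx'\le Ch^{-1/2}$, so \eqref{eq:RG} follows from
$\tR-G=-G(q+\Theta)\tR$.
\end{proof}

A \emph{signal} is either the function $u=\phi/\phi(o)$, with
$a_u=a(o,\cdot)$, or a function $u=\tR(\cdot,\tilde w)$, with
$a_u=a(\tilde w,\cdot)$. The latter is evaluated only at distances from its pole
$\tilde w$ that are bounded below independently of $\Lambda$.

\begin{lemma}[Variation of a signal]\label{lem:signal}
A signal and its first derivatives in $x$ and $\tilde w$ are
$\preceq e^{-Ba_u(x)}$. Under a variation $\dot q$ of the potential,
\begin{equation}\label{eq:variation}
 \dot u(x)=-\tR(\dot qu)(x)
 +O_*\Bigl(e^{-Ba_u(x)}\int|\dot q\,\phi|\,\mathsf g(o,\cdot)\Bigr).
\end{equation}
If $W$ (in the supremum norm), $g$ and $B$ change by at most $t\le\Lambda^{-3}$,
then $u(x)$ changes by $O_*(te^{-Ba_u(x)})$ and $E_h$ changes by $O(t)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:agmon} and interior estimates. For
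the two kinds of signal, first-order perturbation theory gives respectively
\[
 \dot u=-R(\dot qu)+R(\dot qu)(o)\,u,\qquad
 \dot u=-\tR(\dot qu)+\ip{\phi}{\dot q\phi}\tR u .
\]
Lemma~\ref{lem:agmon} now gives \eqref{eq:variation}. With the triangle
inequality for $a$ it also gives $\dot u\preceq\|\dot q\|_\infty e^{-Ba_u}$,
which covers changes of $W$ and $g$. A dilation converts a change of $B$ into
changes of order $t$ in $q$, in $\Theta$, and in the points of evaluation.
\end{proof}

\subsection{Exact parity reduction}
Put $F=q\phi$ and $T_E=q-qR_Eq$. Let $\cK_E$ be the self-adjoint operator on
$L^2(\Omega)$ with kernel
\begin{equation}\label{eq:bridge}
 \cK_E(x,y)=e^{iB(d\wedge(x-y)+\frac12x\wedge y)}K_E(|2d-x-y|),
\end{equation}
and define the real numbers $I_m(E)=\ip F{\cK_E(T_E\cK_E)^{m-1}F}$. Since
$d\notin\Omega$, there is $J_0>0$ with $J(|2d-x-y|)\ge J_0$ for all
$x,y\in\Omega$. The formula for $\rho$ below is the two-source formula of
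\cite{FSW-absence,BFGHSW}. For nearby wells we cannot assume that $S$ is close
to $-2\rho$, so we keep all the terms $I_m$.

\begin{proposition}[Multiple-crossing series]\label{prop:reduction}
For large $\Lambda$, each parity sector of $B^{-2}H_{v+W}$ has exactly one
eigenvalue $E_\pm$ below $E_h+c_0h$, where $+$ denotes the even sector. It is
simple, and $E_\pm-E_h\preceq e^{-BJ_0}$. Moreover,
\[
 S_{v+W}=2B^2(1+o(1))\sum_{m\ {\rm odd}}I_m(E_+),\qquad
 \rho_{v+W}=-B^2I_1(E_h).
\]
\end{proposition}

\begin{proof}
Translate magnetically by $d$. Parity becomes the involution
$(\mathsf Iu)(x)=e^{iBd\wedge x}u(2d-x)$, which commutes with $\HL$. The operator
becomes $\HL+q+\mathsf Iq\mathsf I$, and $\cK_E$ is the restriction of
$G_E\mathsf I$ to $\Omega$. Since $\phi=-GF$, we get
$B^{-2}\rho=\ip F{\mathsf I\phi}=-I_1(E_h)$.

The negative spectrum is discrete. Let $\psi=\sigma\mathsf I\psi$ be an
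eigenfunction with eigenvalue $E\le E_h+c_0h$. Put $f=q\psi$ and
$\psi_0=-G_Ef$. Then $\psi=(1+\sigma\mathsf I)\psi_0$, and hence
\[
 f=q\psi_0-\sigma q\cK_Ef,\qquad(H-E)\psi_0=\sigma q\cK_Ef .
\]
The second equation says that $\psi_0=\beta\phi+\sigma R_Eq\cK_Ef$ with
$(E_h-E)\beta=\sigma\ip F{\cK_Ef}$. The first then reads
$(1+\sigma T_E\cK_E)f=\beta F$. In norm, $\cK_E$ and $\partial_E\cK_E$ are
$\preceq e^{-BJ_0}$, while $T_E$ and $\partial_ET_E$ are $\preceq1$. So
$\beta\ne0$, the function $f$ is determined by $\beta$, and
\[
 E=E_h+f_\sigma(E),\qquad f_\sigma(E):=\sum_{m\ge1}(-\sigma)^mI_m(E).
\]
These steps are reversible. Both $f_\sigma$ and $f_\sigma'$ are
$\preceq e^{-BJ_0}$, so this equation has exactly one solution $E_\sigma$.
Finally, the mean value theorem gives
$(1+o(1))(E_--E_+)=f_-(E_+)-f_+(E_+)$.
\end{proof}

\paragraph{Standing convention.}
We treat the splitting and the hopping coefficient together. For the splitting,
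$m$ ranges over the odd integers and $\Sigma=\sum I_m(E_+)$. For the hopping
coefficient, $m=1$ and $\Sigma=I_1(E_h)$. Every choice below is made so as to
work in both cases.

A \emph{route} is a sequence $\gamma=(x_1,y_1,\dots,x_m,y_m)$. Its action is
\[
 \cL(\gamma)=\sum_{i=0}^ma(y_i,x_{i+1})+\sum_{i=1}^mJ(|2d-x_i-y_i|),
 \qquad y_0=x_{m+1}=o.
\]
The pairs $(x_i,y_i)$ are its \emph{bridges}. The pairs $(y_i,x_{i+1})$ are its
\emph{legs}, called \emph{inner} if $0<i<m$. Reading $\gamma$ backwards gives a
route with the same action. Let $A(X)$ be the least action of a route with
points in $X$. Thus $bA(\Omega)$ equals $\cA_v$ or $\cA_v^{(1)}$. Since
$\cL\ge mJ_0$, only boundedly many values of $m$ matter, and the remaining terms
of $\Sigma$ are negligible by the norm bounds above. Lemma~\ref{lem:agmon} and
\eqref{eq:K} give
\begin{equation}\label{eq:upper}
 \Sigma\preceq e^{-BA(\Omega)} .
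\end{equation}

\section{Action geometry and the network}\label{sec:geometry}

In this section we select finitely many geodesics that carry a nearly minimal
route for every $(b,d)\in\Pi$. From here until the end of
Section~\ref{ssec:count}, the data $v,\Pi,p,\eps$ are those of
Proposition~\ref{prop:main}.

Put $\eps'=\eps/(4\max_\Pi b)$, and let $\Omega_0$ be the convex hull of
$\supp v$. Choose a smooth, strictly convex body $\Omega_1$ in the interior of
$\Omega$ that contains $\Omega_0$ in its interior and satisfies
$A(\Omega_1)\le A(\Omega)+\eps'$ on $\Pi$. Put
$2r_0=\dist(\Omega_0,\partial\Omega_1)$.

\subsection{Nearly minimal routes}

\begin{lemma}[Structure of nearly minimal routes]\label{lem:routes}
There are $\delta_1,c>0$ such that, for all $(b,d)\in\Pi$, every route in
$\Omega_1$ with $\cL\le A(\Omega_1)+\delta_1$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
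\item Each inner leg $(y,x)$ satisfies
\begin{equation}\label{eq:transit}
 a(y,x)<k|y-x|,\qquad a(y,x)<a(y,o)+a(o,x).
\end{equation}
\item Each point $x$ of the route is within $r_0$ of $\partial\Omega_1$. Moving
$x$ directly away from any point of $\Omega_0$ decreases $\cL$ at a rate of at
least $c$.
\item If $x,y$ are the ends of a bridge, and $\bn$ is the outer normal at a
point of $\partial\Omega_1$ nearest to $x$, then $\bn\cdot(2d-x-y)\ge c$.
\item The $x_i$ are distinct, and so are the $y_i$. Two such routes with the
same sets $\{x_i\}$ and $\{y_i\}$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider first a minimal route. If $a(y_i,x_{i+1})=k|y_i-x_{i+1}|$, this leg
and its two bridges cost more than $k|x_i-y_{i+1}|\ge a(x_i,y_{i+1})$, by
\eqref{eq:aJ}. Deleting the two bridges would lower the action. If equality held
in the second inequality, the route would split at $o$ into two cheaper pieces,
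one of which has an odd number of bridges. So (i) holds for minimal routes. By
compactness it holds whenever $\cL\le A(\Omega_1)+2\delta_1$, if $\delta_1$ is
small.

(ii), (iii) Let $y$ be the other end of the bridge at $x$, and put $X=2d-x-y$.
Moving $x$ in the direction of $X$ lowers $\cL$ at a rate of at least
$J'(|X|)-k\ge c$. Hence $\dist(x,\partial\Omega_1)\le C\delta_1$. A minimizing
geodesic for the leg at $x$ meets $\Omega_0$, by (i) or because it starts at $o$.
It therefore ends with a straight segment from $\Omega_0$ to $x$, of length at
least $r_0$ and direction $\be$. Moving the end of this segment shows that
replacing $x$ by $x+\zeta$ changes $\cL$ by at most
\[
 -\mathbf f\cdot\zeta+C|\zeta|^2,\qquad
 \mathbf f:=J'(|X|)X/|X|-k\be,\qquad|\mathbf f|\ge c.
\]
Thus $\mathbf f\cdot\zeta\le C|\zeta|^2+\delta_1$ whenever $x+\zeta\in\Omega_1$.

For $x'\in\Omega_0$ take $\zeta=\sqrt{\delta_1}(x'+r_0\mathbf f/|\mathbf f|-x)$.
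This gives $\mathbf f\cdot(x-x')\ge r_0|\mathbf f|-C\sqrt{\delta_1}$, which
proves (ii). Taking $\zeta=-\sqrt{\delta_1}\,\bn$ gives
$\mathbf f\cdot\bn\ge-C\sqrt{\delta_1}$. The segment starts in $\Omega_0$, so
$\be\cdot\bn\ge c$, and (iii) follows.

(iv) This is trivial in the hopping case. Otherwise assume $2\delta_1<J_0$, and
suppose that $x_i=x'_{i'}$ in two such routes, which may be the same. Cut each
route at this point into a head and a tail, the tail beginning with a bridge.

If $i-i'$ were odd, the two heads would join to a route, and so would the two
tails. The two actions would sum to at most $2A(\Omega_1)+2\delta_1$, so the
second would be at most $A(\Omega_1)+2\delta_1$. But that route has an inner leg
of length zero, contrary to (i). So $i-i'$ is even. Exchanging tails then shows
that the actions of the two heads differ by at most $\delta_1$.

Along one route, the action of the head grows by at least $J_0$ from $x_i$ to
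$x_{i+1}$. Hence the $x_i$ are distinct, and two routes list their common points
$x_i$ in the same order. Reversal gives the same for the $y_i$.
\end{proof}

\subsection{Nodes, wires and ports}
Choose a finite set of \emph{nodes} $Z=\{z_1,\dots,z_{|Z|}\}\subset\Omega_1$ with
three properties:
\begin{itemize}
\item the nodes are the vertices of a convex polygon with $\Omega_0$ in its
interior;
\item $A(Z)\le A(\Omega_1)+\min(\eps',\delta_1/2)$ on $\Pi$;
\item $a_v(z',\cdot)$ is differentiable at $z$ for all $z\in Z$ and
$z'\in(Z\cup\{o\})\setminus\{z\}$.
\end{itemize}
Minimal routes in $\Omega_1$ have their points on $\partial\Omega_1$, so a fine
net of $\partial\Omega_1$ has the first two properties. By Rademacher's theorem,
almost every small inward displacement of the net has the third as well. Let
$\bn_z$ be the outer normal at a point of $\partial\Omega_1$ nearest to $z$.

For each node choose a minimizing geodesic from $o$ to it, called a \emph{ground
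wire}. For each pair of nodes satisfying \eqref{eq:transit} choose a minimizing
geodesic between them, called a \emph{transit wire}. These choices do not depend
on $b$ or $d$, and transit wires avoid $o$. Outside $\Omega_0$ a wire consists of
straight end segments, and it meets $Z$ only at its ends.

A \emph{port} is a pair $(z,\be)$, where $\be$ is the direction in which some
wire arrives at the node $z$. If that wire comes from $z'$, then
$\nabla a(z',\cdot)(z)=k\be$. So every other port $(z,\be')$ satisfies
\begin{equation}\label{eq:wrongport}
 a(z',z-t\be')+kt\ge a(z',z)+ct\qquad\text{for small }t>0 .
\end{equation}
Let $\mathcal N$ be the union of $\Omega_0$ and the wires.

\begin{lemma}[Linear growth away from the nodes]\label{lem:growth}
If a route $\gamma$ in $\mathcal N$ has a point at distance $t$ from $Z$, then
$\cL(\gamma)\ge A(Z)+ct$.
\end{lemma}

\begin{proof}
This is clear if $\cL(\gamma)>A(\Omega_1)+\delta_1$. Otherwise every point of
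$\gamma$ lies on an end segment, by Lemma~\ref{lem:routes}(ii). Slide the points
along their segments to the nodes, one at a time. By the same statement, the
action decreases at a rate of at least $c$ throughout.
\end{proof}

\paragraph{Parameter hierarchy.}
After $Z$ we choose, in this order, a small length $s$, a large ratio $M$, a
small length $s_0$, and a large $\Lambda$. Constants never depend on $s_0$ or
$\Lambda$, except that those implicit in $\preceq$ may depend on $s_0$. A
constant that multiplies a power of $s$ is also independent of $s$ and $M$. Put
\[
 \eta_i=s_0^{3-i/4}\quad(0\le i\le6),\qquad\text{so that}\qquad
 s_0^3=\eta_0\ll\eta_1\ll\dots\ll\eta_6\ll s_0 .
\]
For $z=z_j$ put $n_z=4^j$ and $N_z=2n_z+2$. On a port $(z,\be)$ mark the points
\[
 w=z-N_zs\be,\qquad w'=w-s_0\be,\qquad w''=w-2s_0\be .
\]
We call $w$ the \emph{input} of the port. Finally, put $\xi=s^{5/2}$ and
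$\alpha=s\xi$, and define
\[
 \cB_j=\{B\in[\Lambda,M\Lambda]:\cos(2^j\alpha B)=0\}\quad(0\le j\le|Z|),
 \qquad\cB=\bigcup_j\cB_j .
\]
The set $\cB$ has $O(\Lambda)$ elements. If $B\in\cB_j$ and $i\neq j$, then
$2^i\alpha B$ is an odd multiple of $2^{i-j-1}\pi$, and so
\begin{equation}\label{eq:nonres}
 |\cos(2^i\alpha B)|\ge c .
\end{equation}

Fix $0\le\chi\in C_c^\infty(D(0,\frac12))$ with integral one. A \emph{sophon} of
size $\varrho$ and weight $\omega\in[0,1]$ at $y$ is the function
$-\omega\varrho^{p+1}\chi((x-y)/\varrho)$. Its $C^p$ norm is $O(\varrho)$. It
adds $-\omega\fm\chi_y$ to $q$, where $\fm=g\varrho^{p+3}$ and $\chi_y\ge0$ has
integral one. The perturbation $W$ will consist of four families of disjoint
sophons, of sizes at most $\Lambda^{-4}$. Therefore $\|W\|_{C^p}<\eps$ and
$v+W\in\cV_0$ for large $\Lambda$.

\section{Saturation of the Agmon bound}\label{sec:saturation}

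In this section we construct the first three families. The signal of a ground
wire is $u=\phi/\phi(o)$. Orient each transit wire; its signal is
$u=\tR(\cdot,\tilde w)$, where $\tilde w$ is the input at its initial end. In
both cases $(z,\be)$, $w$, $w'$ and $w''$ refer to the final end.

\begin{proposition}[Lower bound at the inputs]\label{prop:saturation}
There are three families of sophons such that, for every wire, every $g$ and
every $B\in\cB$,
\begin{equation}\label{eq:saturation}
 |u(w)|\ge e^{-Ba_u(w)-\eta_4\Lambda}.
\end{equation}
These sophons lie within $\eta_0$ of the wires. On each port they stop at least
$s_0/2$ before the input.
\end{proposition}

A \emph{random field of size $\varrho$ on a set $X$} is obtained by tiling the
plane with square cells of side $\varrho$ and centering a sophon of size
$\varrho$ in each cell that meets $X$. The weights $\omega_i$ are independent and
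uniform in $[0,1]$. We say that a map $\Phi$ from a cube in $\R^n$ to a normed
space \emph{expands by} $\mu$ if
$\|\Phi(\omega)-\Phi(\omega')\|\ge\mu|\omega-\omega'|$. The set
$\{\|\Phi\|\le t\}$ then has diameter at most $2t/\mu$, so
\begin{equation}\label{eq:smallball}
 |\{\|\Phi\|\le t\}|\le C(t/\mu)^n .
\end{equation}

\subsection{Propagation along a wire}
Truncate all wires at the points $w''$. The first family is a random field of
size $\Lambda^{-4}$ on the $\Lambda^{-1}$-neighborhood of the truncated wires.
Let $0<c_1\le\frac14$ be a lower bound for $a(o,\cdot)$ on the transit wires.
Fix a wire, $g$ and $B$. For $y$ on the wire put
\[
 \mathsf M(y)=e^{Ba_u(y)}\max_{|x-y|\le h}|u(x)|e^{-|x-y|/h^2},\qquad
 \mathsf M_+(y)=\max\bigl(\mathsf M(y),e^{-c_1B}\bigr).
\]

Let $y_0$ be the initial point of a truncated transit wire, or the last point of
a ground wire at distance $(\log\Lambda)^{-2}$ from $o$. Put
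$\ell=\Lambda^{-9/10}$, and choose successive points $y_0,\dots,y_n=w''$ on the
wire with $\ell\le|y_{i+1}-y_i|\le2\ell$. Each step has Agmon length at least
$c\ell(\log\Lambda)^{-2}$, so $n\le\Lambda^{0.91}$.

\begin{lemma}[One step]\label{lem:step}
For consecutive points $y,y'$ of this sequence,
\[
 \E\,\mathsf M_+(y')^{-3/2}\le\Lambda^C\,\E\,\mathsf M_+(y)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Where $\mathsf M(y)\le e^{-c_1B}$ we have $\mathsf M_+(y')\ge\mathsf M_+(y)$, and
there is nothing to prove. Let $\omega^*$ be any other configuration. Let $x_*$
be a point where the maximum in $\mathsf M(y)$ is attained, and put
$u_*=u(x_*)$. We work in the gauge centered at $y$.

The upper bound on $u$ forces $|x_*-y|\le h/3$. By maximality, $|u|\le3|u_*|$ on
$D(x_*,h^2)$. The interior gradient estimate then gives $u=u_*(1+O(h))$ on
$D(x_*,2h^3)$. Let $\nu$ be a unit vector orthogonal to $y'-y$. Let $i_1,i_2$ be
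cells containing $x_*$ and $x_*+h^3\nu$, and choose the integer $n_*\ge0$ with
\[
 2^{-n_*}\le e^{-|x_*-y|/h^2}<2^{1-n_*}.
\]
There are at most $\Lambda^C$ possible labels $(i_1,i_2,n_*)$. Freeze all weights
other than $\omega_{i_1},\omega_{i_2}$, and let these two range over the dyadic
square $Q$ of side $2^{-n_*}$ that contains $\omega^*$. We claim that
\begin{equation}\label{eq:square}
 \int_Q\mathsf M_+(y')^{-3/2}\le\Lambda^C\int_Q\mathsf M_+(y)^{-3/2}.
\end{equation}
The lemma follows by summing over the squares that occur for a given label,
integrating over the frozen weights, and summing over labels.

As long as $|u|\le2|u_*|$ on the two cells, \eqref{eq:variation} gives, on
$D(y,3\ell)$,
\begin{equation}\label{eq:stepder}
 \partial u/\partial\omega_{i_l}
 =\fm\tR(\chi_{i_l}u)+O\bigl(\fm|u_*|e^{-\sqrt\Lambda}\bigr).
\end{equation}
For a ground wire the error bound holds because
$a(o,y)\ge c(\log\Lambda)^{-4}$. For a transit wire it holds because
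$a(o,y)\ge c_1$ and $|u_*|\ge e^{-B(a_u(y)+c_1)}$.

Now $\fm\le C\Lambda^{-20}$ and $|\tR(x,x')|\le Ch^{-2}|\log|x-x'||$ on $D(y,h)$.
A continuity argument shows that, throughout $Q$, the function $u$ differs from
its value at $\omega^*$ by at most $h^{10}2^{-n_*}|u_*|$ on $D(y,h)$. Hence
\begin{equation}\label{eq:Mstable}
 \mathsf M_+(y)\le C\,2^{-n_*}|u_*|e^{Ba_u(y)}\quad\text{on }Q.
\end{equation}

Consider $\Phi(\omega)=(u(y'),u(y'+h^2\nu))$, and let $\Phi'$ be its complex
$2\times2$ matrix of partial derivatives. Let $\kappa$ and $\Gamma$ be as in
Lemma~\ref{lem:short}. By that lemma, \eqref{eq:stepder}, and bilinearity of the
determinant, at $\omega^*$ we have
\[
 \|\Phi'\|\asymp\fm|u_*|\Gamma,\qquad|\det\Phi'|\ge h^4\|\Phi'\|^2 .
\]
Over $Q$ the entries of $\Phi'$ vary by a relative amount $O(h^{10})$. We have
just seen this for the factor $u$ on the two cells, and for the factor $\tR$ it
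follows from the resolvent identity in the same way. Thus $\Phi$ expands by
$\Lambda^{-C}|u_*|e^{-B\kappa|y'-y|}$ on $Q$.

The wire is minimizing and $\sqrt{v-v_*}$ is Lipschitz, so
$a_u(y')-a_u(y)\ge\kappa|y'-y|-o(h)$. Also
$\mathsf M_+(y')\ge ce^{Ba_u(y')}|\Phi|$. Since $\frac32<2$,
\eqref{eq:smallball} shows that the mean of $\mathsf M_+(y')^{-3/2}$ over $Q$ is
at most $\Lambda^C(2^{-n_*}|u_*|e^{Ba_u(y)})^{-3/2}$. With \eqref{eq:Mstable}
this proves \eqref{eq:square}.
\end{proof}

\begin{lemma}[Arrival at the end of the wire]\label{lem:arrival}
The weights of the first family can be chosen so that
$\mathsf M(w'')\ge e^{-C\eta_0\Lambda}$ for every wire, every $g$ and every
$B\in\cB$.
\end{lemma}

\begin{proof}
We first show that $\mathsf M(y_0)\ge e^{-C\eta_0\Lambda}$ for all weights. For a
transit wire, \eqref{eq:RG} with $x=\tilde w$ gives
$|u(y_0)|=K_{E_h}(2s_0)(1+o(1))$, and $\widehat J(2s_0)\le C\eta_0$. For a ground
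wire, $u(o)=1$ and $u\preceq1$. Lemma~\ref{lem:doubling} at $y_0$, with
$\eta=2(\log\Lambda)^{-2}$ and $r=h^2$, gives
$\mathsf M(y_0)\ge e^{-C\Lambda/\log\Lambda}$.

Iterating Lemma~\ref{lem:step} now gives
$\E\,\mathsf M_+(w'')^{-3/2}\le e^{C_0\eta_0\Lambda}$. Put
$t=e^{-3C_0\eta_0\Lambda}$, which exceeds $e^{-c_1B}$ for small $s_0$. For fixed
$g$ and $B$, the probability that $\mathsf M(w'')<2t$ is at most
$Ct^{3/2}e^{C_0\eta_0\Lambda}$. By Lemma~\ref{lem:signal}, $\mathsf M(w'')$ has
Lipschitz constant $\preceq1$ in $g$, so it suffices to test $O_*(1/t)$ values
of $g$. The probability that $\mathsf M(w'')<t$ for some wire, $g$ and
$B\in\cB$ is therefore $\preceq t^{1/2}e^{C_0\eta_0\Lambda}$, which tends to zero.
\end{proof}

\subsection{From a local maximum to a point value}
Lemma~\ref{lem:arrival} makes $u$ large at a point that depends on $g$. Two more
scatterings move this bound to the fixed point $w$.

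\begin{proof}[Proof of Proposition~\ref{prop:saturation}]
Fix the first family as in Lemma~\ref{lem:arrival}. On each port let
$D_i=D(w''+i\eta_0\be,\eta_0/4)$ for $i=1,2,3$. By Lemma~\ref{lem:doubling} with
$\eta=4\eta_0$, for each wire, $g$ and $B\in\cB$ there are points $x_i\in D_i$
with
\[
 |u(x_i)|\ge e^{-Ba_u(x_i)-C\eta_0\Lambda}.
\]
The second family is a random field of size $e^{-\eta_1\Lambda}$ on the discs
$D_i$ of all ports. By Lemma~\ref{lem:signal}, whatever its weights, $u$ equals
the old value $u(x_i)$ up to a factor $1+o(1)$ on the cell of $x_i$.

For $|\zeta|\le1$ and $\vartheta\in[0,2\pi]$ put
\[
 f(\zeta)=e^{Ba_u(w)}G(w,w'+h\zeta)\,u(w'+h\zeta),\qquad
 \Phi=\Ima(e^{i\vartheta}f),
\]
and measure $\Phi$ in the supremum norm in $\zeta$. The first family and
$\supp v$ are farther from $w'$ than the discs $D_i$, and the second family has
height at most $Ce^{-\eta_1\Lambda}$. So \eqref{eq:RG} gives
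$\tR=G(1+o(1))$ between $D(w',h)$ and $D_i$. Let $\omega_i$ be the weight of the
cell of $x_i$. Then \eqref{eq:variation}, \eqref{eq:G} and \eqref{eq:K} give
\[
 \partial\Phi/\partial\omega_i
 =\Ima\bigl(\beta_ie^{\mathbf k_i\cdot\zeta}\bigr)+o(|\beta_i|),\qquad
 \Ima\mathbf k_i=-\tfrac12(w-x_i)^\perp,\qquad|\beta_i|\ge e^{-C\eta_1\Lambda}.
\]
Here $\beta_i\in\mathbb C$ and the bounded vectors $\mathbf k_i\in\mathbb C^2$ do
not depend on the weights. The six vectors $\mathbf k_i,\overline{\mathbf k_i}$
are at mutual distance at least $\eta_0/4$. Their exponentials are therefore
linearly independent on the unit disc, uniformly in $\Lambda$. Hence $\Phi$
expands by $e^{-C\eta_1\Lambda}$ in $(\omega_1,\omega_2,\omega_3)$.

Put $t=e^{-\eta_2\Lambda}$. By \eqref{eq:smallball}, the event $\|\Phi\|\le2t$
has probability at most $t^3e^{C\eta_1\Lambda}$. It suffices to test
$O_*(t^{-2})$ pairs $(g,\vartheta)$. We can therefore fix the second family so
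that
\[
 \max_{|\zeta|\le1}|\Ima(e^{i\vartheta}f(\zeta))|\ge t
 \qquad\text{for all wires, all }g,\vartheta\text{ and all }B\in\cB .
\]
Let $\zeta_1$ maximize $|f|$, and let $\zeta_2$ realize this bound for
$\vartheta=-\arg f(\zeta_1)$. Then
\begin{equation}\label{eq:realindep}
 |t_1f(\zeta_1)+t_2f(\zeta_2)|\ge\tfrac12t\max(|t_1|,|t_2|)
 \qquad(t_1,t_2\in\R).
\end{equation}

The third family is a random field of size $e^{-\eta_3\Lambda}$ on the discs
$D(w',\Lambda^{-1})$. Now let $\omega_i$ be the weight of the cell of
$w'+h\zeta_i$, for $i=1,2$. These cells are distinct, because $f$ varies by much
less than $t$ on a cell. By \eqref{eq:RG} and Lemma~\ref{lem:signal},
\[
 \partial_{\omega_i}\bigl(e^{Ba_u(w)}u(w)\bigr)
 =\fm\bigl(f(\zeta_i)+O_*(e^{-\eta_3\Lambda})\bigr).
\]
By \eqref{eq:realindep}, $e^{Ba_u(w)}u(w)$ expands by $e^{-C\eta_3\Lambda}$ in
these two weights. Its modulus is thus below $2e^{-\eta_4\Lambda}$ with
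probability at most $e^{(C\eta_3-2\eta_4)\Lambda}$. Testing
$O_*(e^{\eta_4\Lambda})$ values of $g$ proves \eqref{eq:saturation}.
\end{proof}

\section{Interferometers and the finite route expansion}\label{sec:chains}

In this section we add the fourth family, which is explicit, and reduce $\Sigma$
to a finite sum over routes through the nodes.

\subsection{The chains}
All sophons of the fourth family have size $\varrho=e^{-\eta_6\Lambda}$, and from
now on $\fm=g\varrho^{p+3}$. Put
\[
 \tau=e^{-\eta_5\Lambda},\qquad\tau_*=\tau^{1+2\sum_zn_z},\qquad
 \delta=\Lambda^{-2/5}.
\]
On a port $(z,\be)$ with $z=z_j$, let $w_l=w+ls\be$ for $0\le l\le N_z$, so that
$w_{N_z}=z$. The \emph{chain} of the port has the following sophons at level $l$:
\begin{itemize}
\item for even $l$, one of weight $1$ at $w_l$;
\item for odd $l<N_z-1$, one of weight $1$ at $w_l-\xi\be^\perp$ and one of
weight $1-\tau$ at $w_l+\xi\be^\perp$;
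\item for $l=N_z-1$, two of weight $1$ at $w_l\pm2^j\xi\be^\perp$.
\end{itemize}
The ports at $z$ share a single sophon at $z$. We also put a sophon of weight
$\tau_*$ at the \emph{twin} $z^*=z+\delta\bn_z^\perp$. The sophons at the nodes
and the twins are called \emph{exits}. This completes the definition of $W$.

By Lemma~\ref{lem:signal}, and since $\eta_4\ll\eta_5\ll\eta_6$, the signals of
the complete potential satisfy
\begin{equation}\label{eq:input}
 |u(w)|\ge\tfrac12e^{-Ba_u(w)-\eta_4\Lambda}\qquad\text{whenever }\dist(B,\cB)\le\tau/\alpha .
\end{equation}

For $\zeta\in\{z,z^*\}$, consider the paths from $w$ to $\zeta$ that visit one
site at each level, in order. To such a path assign the product of the kernels
$G$ of its $N_z$ jumps and of the masses $\omega\fm$ of its $N_z+1$ sophons. Let
$t(\zeta,w)$ be the sum of these products.

The triangle with vertices $w_{l-1}$, $w_l\pm\xi\be^\perp$, $w_{l+1}$ has area
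$\alpha$. Hence \eqref{eq:G} gives the exact formula
\begin{equation}\label{eq:t}
 t(z,w)=t_z\,e^{-iBz\wedge w/2}
 \bigl(e^{i\alpha B}+(1-\tau)e^{-i\alpha B}\bigr)^{n_z}\,2\cos(2^j\alpha B).
\end{equation}
Here $t_z>0$ is $\fm^{N_z+1}$ times a product of values of $K_{E_h}$. Define
\begin{gather*}
 l_z=(N_z-2)J\bigl(\sqrt{s^2+\xi^2}\bigr)+2J\bigl(\sqrt{s^2+4^j\xi^2}\bigr)-kN_zs
 =N_z\widehat J(s)+O(s^4),\\
 \epsilon_z=\fm^{N_z+1}e^{-Bl_z}.
\end{gather*}
Then $t_z\approx\epsilon_ze^{-Bk|z-w|}$ and $t(z^*,w)\preceq\tau_*t_z$.

Let $W'$ be the fourth family without the inputs. Put
\[
 G'=(\HL+gW'-E_h)^{-1},\qquad q'=q+\Theta-gW' .
\]

\begin{lemma}[A chain cannot be bypassed]\label{lem:chain}
Let $x$ lie in the exit at $\zeta\in\{z,z^*\}$, of weight $\omega_\zeta$, and let
$y\in\supp q'$. If $y$ lies in the sophon at the input $w$ of a port at $z$, then
\[
 G'(x,y)=\fm^{-2}\bigl(\omega_\zeta^{-1}t(\zeta,w)+O_*(\varrho\,t_z)\bigr).
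\]
For all other $y$, we have $G'(x,y)\preceq e^{-B(k|y-z|+l_z+cs^2s_0)}$.
\end{lemma}

\begin{proof}
Expand $G'=\sum_n(-GgW')^nG$ as a sum over paths from $y$ to $x$ through sophons
of $W'$. Moving a point to the center of its sophon, or from $z^*$ to $z$, costs
a factor $\preceq1$. So a path with jump lengths $r_i$ contributes at most
$O_*(e^{-B\sum J(r_i)})$, times a factor $O_*(\fm)$ for each scattering. In
particular the series converges geometrically. Write
\[
 \sum J(r_i)=k|y-z|+\Delta,\qquad
 \Delta=\sum\widehat J(r_i)+k\Bigl(\sum r_i-|y-z|\Bigr).
\]
Both terms of $\Delta$ are nonnegative. Suppose that $\Delta\le l_z+cs^3$, with
$c$ small. We determine the path.

By \eqref{eq:aJ} every jump is $O(s)$. So the whole path stays within $O(s)$ of
$z$, and $y$ is within $\eta_0$ of the axis of a port $(z,\be)$. A visit to the
chain of another port would add $cs$ to the length. A jump between distinct
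sites that does not raise the level would add at least $\xi\gg s^3$. Skipping a
level would give
\[
 \sum\widehat J(r_i)\ge(N_z-2)\widehat J(s)+\widehat J(2s)\ge l_z+s^3/(5k),
\]
by superadditivity of $\widehat J$. All three are excluded. Hence the path visits
the levels $1,\dots,N_z$ in order, up to repeated scatterings at one site.

If $y$ lies in the input, the paths without repetitions give the main term, with
an error $O_*(\varrho\,\fm^{-2}t_z)$ due to the size of the sophons. Each
repetition costs a further factor $O_*(\fm)$. The paths with $\Delta>l_z+cs^3$
are negligible because $\eta_6\ll s^3$.

If $y$ is not in the input, then $y=w-t\be+O(\eta_0)$ with $t\ge s_0/2$. For the
paths just found,
\[
 \Delta-l_z=J\bigl(\sqrt{(s+t)^2+\xi^2}\bigr)-J\bigl(\sqrt{s^2+\xi^2}\bigr)-kt+O(\eta_0).
\]
The derivative of the explicit part in $t$ is at least
$cs^2-C\xi^2/s^2\ge cs^2/2$. This proves the second bound.
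\end{proof}

\subsection{The source and the scattering kernel at the exits}
For $\zeta\in\{z,z^*\}$ put $\mathsf f(\zeta)=t(\zeta,w)\phi(w)$, where $w$ is
the input of the ground wire of $z$. If a transit wire joins $z$ and $\tilde z$,
with inputs $w$ and $\tilde w$, put
\[
 \mathsf T(\zeta,\tilde\zeta)=t(\zeta,w)\,\tR(w,\tilde w)\,
 \overline{t(\tilde\zeta,\tilde w)},\qquad\tilde\zeta\in\{\tilde z,\tilde z^*\}.
\]

\begin{lemma}[Values at the exits]\label{lem:exits}
On the corresponding exits,
\begin{align*}
 F&=-\chi_\zeta\bigl(\mathsf f(\zeta)+O_*(\varrho\,\epsilon_ze^{-Ba(o,z)})\bigr),\\
 T_{E_h}(x,y)&=-\chi_\zeta(x)\chi_{\tilde\zeta}(y)
 \bigl(\mathsf T(\zeta,\tilde\zeta)
 +O_*(\varrho\,\epsilon_z\epsilon_{\tilde z}e^{-Ba(z,\tilde z)})\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We prove the second formula. The gaps in \eqref{eq:transit} do not depend on $s$,
whereas $l_z+l_{\tilde z}=O(s^3)$. So \eqref{eq:RR} allows us to replace $R$ by
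\[
 \tR=G'-G'q'G'+G'q'\tR q'G' .
\]
The first two terms are $\preceq e^{-Bk|z-\tilde z|}$, which is negligible for
the same reason. The third is an integral over points $y,\tilde y\in\supp q'$,
and
\[
 k|z-y|+a(y,\tilde y)+k|\tilde y-\tilde z|\ge a(z,\tilde z).
\]
Unless $y$ and $\tilde y$ lie in inputs of ports at $z$ and $\tilde z$,
Lemma~\ref{lem:chain} gains a factor $e^{-cs^2s_0B}$. If one of them lies in the
input of a wrong port, \eqref{eq:wrongport} gains $e^{-csB}$. Both factors are
smaller than the required powers of $\varrho$, because $\eta_6\ll s_0$.

There remain the sophons at $w$ and $\tilde w$. On them
$\tR(y,\tilde y)=\tR(w,\tilde w)+O_*(\varrho e^{-Ba(w,\tilde w)})$, and
Lemma~\ref{lem:chain} gives the stated term. The first formula follows in the
same way from $\phi=-G'(q'-\Theta)\phi$.
\end{proof}

Let $\cR$ be the set of routes in $Z$ with $\cL\le A(\Omega_1)+\delta_1$. It is
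nonempty, its size is bounded on $\Pi$, and its inner legs are transit wires. For
$\gamma\in\cR$ define the positive envelope
\[
 \fa(\gamma)=e^{-B\cL(\gamma)}\prod_{i=1}^m\epsilon_{x_i}\epsilon_{y_i}
\]
and, with $\cK=\cK_{E_h}$, the amplitude
\begin{equation}\label{eq:Sgamma}
 \Sigma_\gamma=\sum_{\zeta_i\in\{x_i,x_i^*\},\ \zeta_i'\in\{y_i,y_i^*\}}
 \overline{\mathsf f(\zeta_1)}\,\cK(\zeta_1,\zeta_1')\,\mathsf T(\zeta_1',\zeta_2)
 \cdots\cK(\zeta_m,\zeta_m')\,\mathsf f(\zeta_m').
\end{equation}
Each term of this sum is $\preceq\fa(\gamma)$, and each term that involves a twin
is $\preceq\tau_*\fa(\gamma)$.

\begin{proposition}[Finite route expansion]\label{prop:expansion}
Let $\fa_*=\max_{\cR}\fa$. Then
\[
 \Sigma=\sum_{\gamma\in\cR}\Sigma_\gamma+O_*(\varrho\,\fa_*),\qquad
 \fa_*\ge e^{-B(A(Z)+Cs^3)}.
\]
\end{proposition}

\begin{proof}
The lower bound follows from $l_z=O(s^3)$ and $\eta_6\ll s^3$. It shows that all
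terms of size $O_*(e^{-B(A(Z)+cs)})$ may be discarded.

By Lemma~\ref{lem:agmon}, the integrand of $I_m$ at a route $\gamma$ is
$\preceq e^{-B\cL(\gamma)}$, up to integrable logarithms. The term $q$ in $T_E$
corresponds to a leg of length zero. The support of $q$ lies within $O(s^{5/2})$
of $\mathcal N$, and its points outside the exits are at distance at least $s/2$
from $Z$. By Lemma~\ref{lem:growth} we may restrict all variables to the exits.
We may then discard the routes in $Z$ that are not in $\cR$, since their action
is at least $A(Z)+\delta_1/2$. Replacing $E_+$ by $E_h$ costs
$O_*(e^{-B(A(Z)+J_0)})$.

Now insert Lemma~\ref{lem:exits}. The number $m+1$ of minus signs is even, so the
result is \eqref{eq:Sgamma}.
\end{proof}

\section{Sign changes and genericity}\label{sec:signs}

In this section we show that $\Sigma$ takes both signs in most intervals of
length $4\pi/\alpha$. We then deduce Proposition~\ref{prop:main} and the theorem.

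\subsection{Isolation of the dominant routes}
Fix $(b,d)\in\Pi$. By Lemma~\ref{lem:routes}(iv), each node occurs at most twice
in a route $\gamma\in\cR$. Let $N(\gamma)$ be the exponent of $\fm$ in
$\fa(\gamma)$. It is the sum of $N_z+1$ over the points of $\gamma$. Each of the
numbers $N_{z_j}+1=2\cdot4^j+3$ exceeds three times the previous one. So
$N(\gamma)$ determines how often each node occurs in $\gamma$.

The logarithm of $\fa(\gamma)/\fa(\gamma')$ equals
$(N(\gamma)-N(\gamma'))\log\fm$ plus a constant multiple of $B$. If
$N(\gamma)\ne N(\gamma')$ and $0<\theta<1$, the values of $B$ for which this
ratio lies in $[\fm^\theta,\fm^{-\theta}]$ form an interval, possibly empty. The
ratio of its endpoints is at most $(1+\theta)/(1-\theta)$. Choose $\theta$,
depending only on the bound for $|\cR|$, so that these boundedly many intervals
have total measure at most one for $dB/B$.

Cut $[\Lambda,M\Lambda]$ into intervals of length $4\pi/\alpha$, discarding the
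remainder. Call such an interval \emph{good} if its left endpoint avoids the
exceptional intervals. On a good interval, let $\gamma_0$ maximize $\fa$ at the
left endpoint, and put $\cR_0=\{\gamma\in\cR:N(\gamma)=N(\gamma_0)\}$. The
envelopes vary by bounded factors on the interval. Hence, throughout it,
$\fa(\gamma_0)\asymp\fa_*$ and
\begin{equation}\label{eq:isolated}
 \Sigma=\sum_{\gamma\in\cR_0}\Sigma_\gamma+O_*(\varrho^\theta\fa_*),
 \qquad\varrho^\theta\le\tau_*^4 .
\end{equation}

\begin{proposition}[Both signs in a good interval]\label{prop:signs}
Every good interval contains a point where $\Sigma\ge\tau_*^3\fa_*$ and a point
where $\Sigma\le-\tau_*^3\fa_*$.
\end{proposition}

The proof splits into two cases, treated in the next two subsections.

\subsection{Asymmetric routes: winding of the phase}
Suppose that some node occurs exactly once in $\gamma_0$, and hence in every
$\gamma\in\cR_0$. Put
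\[
 n=\sum_i(n_{x_i}+n_{y_i}),\qquad\nu(\gamma)=\sum_i(n_{y_i}-n_{x_i}).
\]
The number $n$ is the same for all $\gamma\in\cR_0$, and $\tau_*\le\tau^{n+1}$.
The number $\nu(\gamma)$ is a combination of the powers $4^j$, $j\ge1$, with
coefficients in $\{0,\pm1\}$ that are not all zero. So it is a nonzero multiple
of $4$, and it determines those coefficients. Together with the known
multiplicities, they determine the sets $\{x_i\}$ and $\{y_i\}$. By
Lemma~\ref{lem:routes}(iv), $\nu$ is injective on $\cR_0$.

Choose $B_0\in\cB_0$ in the middle half of the good interval, and let
\[
 B=B_0+\frac{\tau}{2\alpha}\tan\vartheta,\qquad|\vartheta|\le\frac\pi4 .
\]
Since $e^{2i\alpha B_0}=-1$,
\[
 e^{i\alpha B}+(1-\tau)e^{-i\alpha B}
 =-e^{-i\alpha B_0}\frac{\tau e^{i\vartheta}}{\cos\vartheta}\,(1+O(\tau)).
\]
After division by $\phi(o)^2$, all other factors in the twin-free term of
\eqref{eq:Sgamma} may be frozen at $B_0$. By Lemma~\ref{lem:signal} and
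\eqref{eq:t}, each of them changes by $O_*(\tau)$ times its upper bound. So
\eqref{eq:isolated} gives
\[
 \Psi(\vartheta):=\frac{\cos^n\vartheta}{\tau^n\phi(o)^2}\,\Sigma
 =\sum_{\gamma\in\cR_0}C_\gamma e^{i\nu(\gamma)\vartheta}+O_*(\tau\fa_*),
\]
with $C_\gamma$ independent of $\vartheta$. By \eqref{eq:input} and
\eqref{eq:nonres}, $|C_{\gamma_0}|\ge e^{-C\eta_4\Lambda}\fa_*$, which is much
larger than the error.

The functions $e^{4il\vartheta}$, $l\in\mathbb Z$, are orthogonal on
$[-\pi/4,\pi/4]$. Thus the real function $\Psi$ has mean $o(|C_{\gamma_0}|)$,
while $|\Psi|$ has mean at least $(1-o(1))|C_{\gamma_0}|$. Therefore $\Psi$ takes
a value above $|C_{\gamma_0}|/3$ and a value below $-|C_{\gamma_0}|/3$. This
proves Proposition~\ref{prop:signs} in the first case.

\subsection{Symmetric routes: balance with the twin}
Suppose now that every node of $\gamma_0$ occurs twice. Then $\{x_i\}=\{y_i\}$,
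and this set is the same for all routes in $\cR_0$. By
Lemma~\ref{lem:routes}(iv), $\cR_0=\{\gamma_0\}$ and $\gamma_0$ equals its
reversal. Its middle bridge is $(z,z)$ for some $z=z_j$. Let $(z,\be)$ and $w$ be
the port and the input of the adjacent leg.

The kernels $\cK$ and $\mathsf T$ are Hermitian, so the two halves of
\eqref{eq:Sgamma} are complex conjugates. Thus
\begin{equation}\label{eq:form}
 \Sigma_{\gamma_0}=|Y|^2\sum_{\zeta,\zeta'\in\{z,z^*\}}
 \overline{t(\zeta,w)}\,\cK(\zeta,\zeta')\,t(\zeta',w),
\end{equation}
where $Y$ collects the remaining factors of one half. We take $B$ within $\tau$
of $\cB_j$. By \eqref{eq:nonres}, the only small trigonometric factor in any
transmission \eqref{eq:t} is then $\cos(2^j\alpha B)$, at the node $z$.

Let $y$ be the site at level $N_z-1$ that is nearer to $z^*$. Since
$\be\cdot\bn_z\ge c$, the other site is farther by at least $c\delta$. So $y$
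gives all of $t(z^*,w)$, up to a relative error $O(e^{-c\delta\Lambda})$.
Consequently
\begin{equation}\label{eq:ratio}
 \frac{t(z,w)}{t(z^*,w)}
 =\frac{2\cos(2^j\alpha B)}{\tau_*}\,e^{\pm i2^j\alpha B}\,
 \frac{G(z,y)}{G(z^*,y)}\,\bigl(1+O(e^{-c\delta\Lambda})\bigr),
\end{equation}
with a fixed sign in the exponent. Define the real, continuous functions of $B$
\[
 X=\operatorname{sgn}\bigl(\cos(2^j\alpha B)\bigr)
 \Bigl|\frac{t(z,w)}{t(z^*,w)}\Bigr|\sqrt{\frac{\cK(z,z)}{\cK(z^*,z^*)}},
 \qquad
 \mathsf C=\frac{|\cK(z^*,z)|}{\sqrt{\cK(z,z)\cK(z^*,z^*)}} .
\]
By \eqref{eq:G}, \eqref{eq:bridge} and \eqref{eq:ratio}, formula \eqref{eq:form}
becomes
\begin{gather*}
 \Sigma_{\gamma_0}=|Y|^2|t(z^*,w)|^2\cK(z^*,z^*)\,
 \bigl(1+X^2+2X\mathsf C\cos\psi\bigr),\\
 \psi=\pm2^j\alpha B+B\delta\,\bn_z\cdot\bigl(d-\tfrac12(z+y)\bigr)
 +O(e^{-c\delta\Lambda}).
\end{gather*}
The factor in front of the bracket is at least
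$\tau_*^2e^{-C\eta_4\Lambda}\fa_*$. Indeed, \eqref{eq:input} bounds the twin-free
term of $Y$ from below, and its other terms carry a factor $\tau_*$.

We make three observations about the bracket.
\begin{itemize}
\item The Hessian of $x\mapsto J(|x|)$ is positive definite for $x\ne0$. By
\eqref{eq:K}, $\mathsf C\ge ce^{c\delta^2\Lambda}=ce^{c\Lambda^{1/5}}$.
\item By Lemma~\ref{lem:routes}(iii), and since $|y-z|=O(s)$, the scalar product
in $\psi$ is at least $c$. At two consecutive points of $\cB_j$, the values of
$\psi$ therefore differ modulo $\pi$ by an amount comparable to $\delta$. Take
two such points in the middle half of the good interval. At one of them, $B_0$,
we have $|\cos\psi|\ge c\delta$. This bound and the sign of $\cos\psi$ persist
for $|B-B_0|\le\tau$.
\item By \eqref{eq:ratio}, $|X|\approx|B-B_0|/\tau_*$ near $B_0$, and $X$ changes
sign there. Since $\tau_*\le\tau^2$, it takes both values $\pm1$ within distance
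$\tau$ of $B_0$.
\end{itemize}
At those two points the bracket equals $2\pm2\mathsf C\cos\psi$. As
$\delta\mathsf C\to\infty$, it exceeds $1$ at one of them and is below $-1$ at
the other. With \eqref{eq:isolated}, this completes the proof of
Proposition~\ref{prop:signs}. \qed

\subsection{Counting the sign changes}\label{ssec:count}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose one point $B_j$ in each good interval, with the signs of $S_{v+W}$ (or of
$\rho_{v+W}$) alternating and starting with a positive one. This is possible by
Propositions~\ref{prop:signs} and~\ref{prop:reduction}. Put $\lambda_j=B_j/b$. For
small $s$ and $s_0$, Proposition~\ref{prop:expansion} gives at these points
\[
 |\Sigma|\ge\tau_*^3\fa_*\ge e^{-B_j(A(\Omega)+3\eps')},
\]
which implies the first inequality in \eqref{eq:oscillation}. The exceptional
intervals have measure at most one for $dB/B$, so
\[
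 \sum_{j\ge1}\lambda_j^{-1}\ge\frac{b\alpha}{4\pi}(\log M-1)-o(1).
\]
The number $\alpha$ was fixed before $M$. So we can choose $M$ to make the right
side exceed one for all $(b,d)\in\Pi$. The perturbation $W$ does not depend on
$(b,d)$, and all estimates are uniform on $\Pi$. Taking $\Lambda$ large finishes
the proof.
\end{proof}

\subsection{Completion of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A dilation normalizes the magnetic field and preserves parity. After it, the
potentials depend continuously on $(v,b,d,\lambda)$ in the supremum norm. Hence
$S_v(\lambda)$ is jointly continuous. So is $\rho_v(\lambda)$, on the open set
where the one-well ground state is simple and isolated.

The actions $\cA_v(b,d)$ and $\cA_v^{(1)}(b,d)$ are jointly continuous for
$v\in\cV_0$. Indeed, $\sqrt{v-v_*}$ is continuous in $v$ in the supremum norm.
Outside $D(o,r)$, minimizing geodesics have length $O(1/r)$, and inside they can
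be replaced by a segment at a cost $O(r^2)$.

Let $\Pi_n$ be increasing compact sets that exhaust
$(0,\infty)\times(\R^2\setminus\Omega)$. Let $\mathcal U_n$ be the set of
$v\in\cV_0$ such that, for each $(b,d)\in\Pi_n$, both $(S_v,\cA_v)$ and
$(\rho_v,\cA_v^{(1)})$ satisfy \eqref{eq:oscillation} with $\eps=1/n$ for some
$n<\lambda_0<\dots<\lambda_r$. The inequalities are strict and $\Pi_n$ is
compact, so $\mathcal U_n$ is open.

Contracting toward an interior point of $\Omega$ shows that the potentials
supported in the interior are dense in $\cV_0$. By Proposition~\ref{prop:main}
and the continuity of the actions, $\mathcal U_n$ is dense in $\cV$. Baire's
theorem shows that $\mathcal G=\bigcap_n\mathcal U_n$ is a dense $G_\delta$.

Let $v\in\mathcal G$, $b>0$ and $d\notin\Omega$. For each large $n$, the function
$S_v$ has a zero in each interval $(\lambda_{j-1},\lambda_j)$. These zeros exceed
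$n$, and their reciprocals sum to more than one. Taking infinitely many disjoint
blocks of this kind gives the sequence in (i). The same argument gives (ii).
Proposition~\ref{prop:reduction} with $W=0$ identifies the ground eigenspace at a
large zero of $S_v$. It also shows that the ground state is even when $S_v>0$ and
odd when $S_v<0$, which gives (iii). In (iv), the lower bounds follow from
\eqref{eq:oscillation}, and the upper bounds from \eqref{eq:upper} with $W=0$.
\end{proof}

\appendix
\section{Two local elliptic estimates}

This appendix supplies the two estimates used in Section~\ref{sec:saturation}.
Let $\Gamma_\kappa(|x-y|)$ be the kernel of $(-h^2\Delta+\kappa^2)^{-1}$, and
recall that $\ell=\Lambda^{-9/10}$.

\begin{lemma}[Short-range transmission]\label{lem:short}
Let $|y-o|\ge(\log\Lambda)^{-2}$ and $\ell\le|y'-y|\le2\ell$. Let $\nu$ be a unit
vector orthogonal to $y'-y$. Put $\kappa=(q(y)-E_h)^{1/2}$ and
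$\Gamma=\Gamma_\kappa(|y'-y|)$, so that $\Gamma\ge e^{-B\kappa|y'-y|}$. Let
$y_1'=y'$ and $y_2'=y'+h^2\nu$, and let $x_1,x_2\in D(y,h)$ satisfy
$x_2-x_1=h^3\nu+O(h^4)$. Then, in the gauge centered at $y$,
\[
 \tR(y_j',x_l)=\Gamma(1+o(1)),\qquad
 \det\bigl[\tR(y_j',x_l)\bigr]=\Gamma^2\frac{\kappa h^4}{|y'-y|}(1+o(1)).
\]
\end{lemma}

\begin{proof}
Translate $y$ to the origin, and note that $\kappa\ge c(\log\Lambda)^{-2}$. Let
$x\in D(y,3h)$ and $x'\in D(y',3h)$. Let $U=q+\Theta-E_h$. Let $U_1$ equal $U$ on
$D(y,h^{4/5})$ and $\kappa^2$ elsewhere, so that
$|U_1-\kappa^2|\le\epsilon:=Ch^{4/5}$. We make three comparisons at $(x',x)$.

First, the resolvent identity and the diamagnetic inequality show that $\tR$ and
$(\HL+U_1)^{-1}$ differ by $O(h^{-C}e^{-c\kappa h^{-1/5}})$. This is
$O(h\Gamma)$.

Second, the Neumann series and the diamagnetic inequality show that
$(\HL+U_1)^{-1}$ and $G_{-\kappa^2}$ differ by at most
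\[
 \Gamma_{\sqrt{\kappa^2-\epsilon}}-\Gamma_\kappa
 =O\bigl(\epsilon\ell/(\kappa h)\bigr)\Gamma=O(h^{1/2}\Gamma).
\]

Third, replacing $\sinh t$ and $\tanh t$ by $t$ in \eqref{eq:G} turns
$K_{-\kappa^2}$ into $\Gamma_\kappa$. It changes the integrand by a relative
amount $O(t^2+\ell^2t/h)$, and only $t\le h^{4/5}$ matters. The magnetic phase
is $O(\ell)$.

Altogether, $\tR(x',x)=\Gamma_\kappa(|x'-x|)+O(h^{1/2}\Gamma)$. On the scale $h$,
the two kernels solve elliptic equations in each variable whose coefficients
differ by $O(\ell)$. By interior estimates, the error bound survives applying
$h\nabla_x$, $h\nabla_{x'}$, or both. The Bessel asymptotics of $\Gamma_\kappa$
now give, for $\nu'=\nu+O(h)$,
\[
 (\nu'\cdot\nabla_x)(\nu\cdot\nabla_{x'})\log\tR(x',x)
 =\frac{\kappa}{h|y'-y|}(1+o(1))+O(h^{-3/2}).
\]
The first term dominates. Integrating over $[x_1,x_2]\times[y_1',y_2']$ gives the
logarithm of the cross ratio of the four entries, and hence the determinant.
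\end{proof}

\begin{lemma}[Semiclassical doubling]\label{lem:doubling}
Let $h\le\eta\le1$, and let $(\HL+V)u=0$ in $D(y,2\eta)$, with $V$ real and
$u\not\equiv0$. Put $\mathsf m(r)=\sup_{D(y,r)}|u|$ and
$\Delta=\log(\mathsf m(2\eta)/\mathsf m(\eta))$. Then
\[
 \mathsf m(r)\ge\Bigl(\frac r{2\eta}\Bigr)^{C(\Delta+\eta/h)}\mathsf m(\eta),
 \qquad0<r\le\eta,
\]
where $C$ depends only on bounds for $\|V\|_{C^1}$ and $|y|$.
\end{lemma}

\begin{proof}
We use the doubling inequality of Garofalo and Lin \cite{GL86} in the following
form. Let $\mathcal U$ solve a uniformly elliptic equation in divergence form,
with real symmetric Lipschitz coefficients, in the ball of radius $2$. Let
$\mathsf s(t)$ be the supremum of $|\mathcal U|$ over the concentric ball of
radius $t$. Then, for $t\le1$,
\[
 \mathsf s(t)\ge(t/2)^{C(1+\log(\mathsf s(2)/\mathsf s(1)))}\,\mathsf s(1).
\]
For complex $\mathcal U$, apply this to the larger of its real and imaginary
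parts.

We remove the large parameter by the standard device of adding variables. Put
$x=y+\eta X$ and $\mu^2=1+\|V\|_\infty$, and let
\[
 \mathcal U(X,t_1,t_2)=e^{(it_1+\mu t_2)\eta/h}\,u(x).
\]
Then
\[
 \bigl[(\nabla_X-\tfrac12x^\perp\partial_{t_1})^2
 +(V+\mu^2)\partial_{t_1}^2+\partial_{t_2}^2\bigr]\,\mathcal U=0 .
\]
The coefficients do not depend on $t_1$ or $t_2$, so this equation in $\R^4$ is
of the required type. On the ball of radius $2$, the moduli $|\mathcal U|$ and
$|u|$ differ by a factor of at most $e^{2\mu\eta/h}$. The claim follows with
$t=r/\eta$.
\end{proof}

\end{document}
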